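\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}
\title[Orthogonal Ricci curvature and the first Chern class]{K\"ahler manifolds with quasi-positive orthogonal Ricci curvature are Fano}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact K\"ahler manifold is Fano if its orthogonal Ricci curvature $Ric^\perp$ is nonnegative everywhere and positive at one point. This strengthens the projectivity theorem of Ni and Zheng and the later results on simple connectedness and rational connectedness. It answers questions of Ni--Wang--Zheng and of Ni. We also obtain a sharp comparison between the first Chern class and the K\"ahler class under a positive lower bound on $Ric^\perp$, whose borderline case is the Fubini--Study metric. Examples show that $Ric^\perp<0$ does not force the canonical bundle to be ample, or even nef.
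\end{abstract}

\maketitle

\section{Introduction}

A number of works in recent years have studied what positivity of the orthogonal Ricci curvature says about a compact K\"ahler manifold $(M^m,g)$. Ni and Zheng \cite{NZ} proved that $Ric^\perp>0$ implies $h^{2,0}=h^{m-1,0}=0$, so that $M$ is projective. They conjectured that $h^{p,0}=0$ for all $p\ge1$ and that $M$ is simply connected. Ni \cite{Ni} proved this conjecture, and S.~Zhang and X.~Zhang \cite{ZZ} showed that $M$ is rationally connected. Chu, Lee and Zhu \cite{CLZ} obtained vanishing and splitting theorems for related combinations of the Ricci and holomorphic sectional curvatures. Most recently X.~Wang \cite{Wa}, completing a result of \cite{ZZ}, treated the case $Ric^\perp\ge0$. The universal cover is then the isometric product of a compact rationally connected manifold with a point, a flat $\mathbb C^k$, or a noncompact Riemann surface.

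All these consequences of $Ric^\perp>0$ are properties of Fano manifolds. Ni, Wang and Zheng \cite{NWZ} asked whether $M$ must in fact be Fano, and their classification results confirm this for $m\le4$. Ni \cite{Ni} proved it for Picard number one, assuming only that $Ric^\perp$ is quasi-positive, and asked whether the assumption on the Picard number can be removed. The difficulty is that the Ricci curvature of $g$ itself can be negative \cite{NZ}, while the Picard number can be arbitrarily large (see \cite{Ni}). The purpose of this paper is to answer both questions.

We first fix the notation. Manifolds are connected and have complex dimension $m\ge2$. The K\"ahler form is $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$. The Ricci form is $\rho=-\ddb\log\det(g_{i\bar j})$, and it represents $2\pi c_1(M)$. For a nonzero $(1,0)$-vector $Z$ put
$$
H(Z)=R(Z,\overline Z,Z,\overline Z),\qquad Ric^\perp(Z,\overline Z)=Ric(Z,\overline Z)-\frac{H(Z)}{|Z|^2}.
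$$
Curvature bounds refer to unit vectors. A complex space form with $H=2\lambda$ has $Ric=(m+1)\lambda$ and $Ric^\perp=(m-1)\lambda$. We call $Ric^\perp$ \emph{quasi-positive} if it is nonnegative everywhere and, at some point, positive in all directions.

\begin{theorem}\label{thm-fano}
A compact K\"ahler manifold with quasi-positive $Ric^\perp$ is Fano.
\end{theorem}

The theorems of Kodaira, Yau \cite{Yau}, Campana \cite{Ca} and Koll\'ar--Miyaoka--Mori \cite{KMM} now give the following. It contains the results on $Ric^\perp>0$ quoted in the first paragraph.

\begin{corollary}
A compact K\"ahler manifold with quasi-positive $Ric^\perp$ carries a K\"ahler metric of positive Ricci curvature. It is projective, rationally connected and simply connected, and $h^{p,0}=0$ for $p\ge1$. In each dimension there are only finitely many deformation types of such manifolds.
\end{corollary}

Theorem \ref{thm-fano} has a sharp quantitative form. The bounds $Ric^\perp\ge(m-1)\lambda$ and $H\ge2\lambda$ together give $\rho\ge(m+1)\lambda\omega$. At the level of cohomology the bound on $H$ turns out to be unnecessary.

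\begin{theorem}\label{thm-sharp}
Let $(M^m,g)$ be a compact K\"ahler manifold with $Ric^\perp\ge(m-1)\lambda$, where $\lambda>0$. Then
$$
2\pi c_1(M)-(m+1)\lambda[\omega]
$$
is a K\"ahler class, unless $(M,g)$ is holomorphically isometric to $\mathbb P^m$ with the Fubini--Study metric of holomorphic sectional curvature $2\lambda$. In that case the class is zero.
\end{theorem}

Some strict positivity is needed in Theorem \ref{thm-fano}, since the product of any compact curve with $\mathbb P^{m-1}$ has a metric with $Ric^\perp\ge0$. To describe what survives without it, set
\begin{equation}\label{eq-tau}
\tau=\inf\{t\in\mathbb R: 2\pi c_1(M)+t[\omega]\text{ is K\"ahler}\},\qquad L=2\pi c_1(M)+\tau[\omega].
\end{equation}
The class $L$ is nef and not K\"ahler, and $M$ is Fano exactly when $\tau<0$. The numerical dimension $\nu$ of $L$ is the largest $k$ with $L^k\cdot[\omega]^{m-k}>0$.

\begin{theorem}\label{thm-nonneg}
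Let $(M^m,g)$ be a compact K\"ahler manifold with $Ric^\perp\ge0$. If $M$ is not Fano, then either $\tau=0$ and $\nu\le m-1$, or $\tau>0$ and $\nu=m-1$. In particular, $M$ is Fano if and only if $K_M^{-1}$ is big.
\end{theorem}

All the listed possibilities occur (Section 6). We expect that the compact factor in Wang's splitting theorem is always Fano, but we have not been able to prove this.

\begin{conjecture}
A simply connected compact K\"ahler manifold with $Ric^\perp\ge0$ is Fano.
\end{conjecture}

For the opposite sign, Ni and Zheng \cite{NZ} asked whether $Ric^\perp<0$ makes the canonical bundle ample. Ni \cite{Ni} proved that it does when $h^{1,1}=1$. In general it does not.

\begin{theorem}\label{thm-neg}
For $m=2$ and for every $m\ge4$ there is a compact K\"ahler manifold $M^m$ with $Ric^\perp<0$ whose canonical bundle is not nef.
\end{theorem}

To prove the first three theorems we read $Ric^\perp\ge0$ as an \emph{upper} bound on $H$ and apply the Schwarz lemma (Section 2). The scheme of estimating metrics in classes that approach the boundary of the K\"ahler cone comes from the work of Wu--Yau \cite{WY}, Tosatti--Yang \cite{TY} and Diverio--Trapani \cite{DT} on negative holomorphic sectional curvature. Chu--Lee--Tam \cite{CLT} extended it to $\alpha Ric+\beta H<0$ with $\alpha,\beta>0$. In our situation the maximum principle does not give a uniform bound by itself. We replace it by two steps. In Section 3 a Monge--Amp\`ere equation with a suitably twisted volume form shows that $L$ cannot be big when $\tau\ge0$. In Section 4 we show that, if $Ric^\perp\ge0$, the Hessian equation $\omega'^{\,m-1}\wedge\omega=c\,\omega^m$ has a \emph{positive} solution in every K\"ahler class. This yields an inequality between intersection numbers that detects positivity of $Ric^\perp$ at a single point. Section 5 combines the two steps.

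\section{A Schwarz type inequality}

In Sections 2--5, $(M^m,g)$ is a compact K\"ahler manifold. We write $dV=\omega^m/\int_M\omega^m$ and
$$
\kappa(x)=\min\{Ric^\perp(Z,\overline Z): Z\in T'_xM,\ |Z|=1\}.
$$
The function $\kappa$ is continuous. Let $\omega'$ be a second K\"ahler form, with Ricci form $\rho'$. For real $(1,1)$-forms with matrices $A,B$ in an $\omega'$-unitary frame, put $\tr'A=\sum A_{i\bar i}$ and $\langle A,B\rangle'=\sum A_{i\bar j}B_{j\bar i}$. Put also
$$
\Delta'=\tr'\ddb,\qquad u=\tr'\omega,\qquad q=\langle\omega,\omega\rangle'.
$$
Then
\begin{equation}\label{eq-basic}
\frac{u^2}{m}\le q\le u^2,\qquad \omega\le u\,\omega',\qquad u\,\omega'^{\,m}=m\,\omega\wedge\omega'^{\,m-1}.
\end{equation}

\begin{lemma}\label{lem-CL}
For any K\"ahler form $\omega'$,
\begin{equation}\label{eq-CL}
2u\,\Delta'\log u\ \ge\ \langle2\rho'-\rho,\omega\rangle'-u\tr'\rho+\kappa\,(u^2+q).
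\end{equation}
\end{lemma}

\begin{proof}
Take holomorphic normal coordinates for $\omega'$ at a point, and let $R$ be the curvature of $g$. The Chern--Lu formula \cite{Lu} reads
$$
\Delta'u=\langle\rho',\omega\rangle'-\sum_{i,k}R_{i\bar ik\bar k}+\sum_{i,k}g^{a\bar b}\,\partial_kg_{i\bar b}\,\partial_{\bar k}g_{a\bar i}.
$$
By the Cauchy--Schwarz inequality the last sum is at least $u^{-1}\sum_k|\partial_ku|^2$. Hence
\begin{equation}\label{eq-CL0}
u\,\Delta'\log u\ge\langle\rho',\omega\rangle'-\sum_{i,k}R_{i\bar ik\bar k}.
\end{equation}
We estimate the curvature term by averaging, in the manner of Berger and of Royden \cite{Ro} (see also \cite{CLT}). For every $Z=\sum\xi_i\,\partial/\partial z^i$,
$$
H(Z)\le Ric(Z,\overline Z)\,|Z|_g^2-\kappa\,|Z|_g^4 .
$$
Integrate this against the standard Gaussian measure on $\mathbb C^m$, for which $\xi_i\bar\xi_j\xi_k\bar\xi_l$ has mean $\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}$. By the K\"ahler symmetries of $R$ we get
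$$
2\sum_{i,k}R_{i\bar ik\bar k}\le u\tr'\rho+\langle\rho,\omega\rangle'-\kappa\,(u^2+q).
$$
Substituting in \eqref{eq-CL0} proves the lemma.
\end{proof}

The form $2\rho'-\rho$ lies in $2\pi c_1(M)$, and by Yau's theorem it can be prescribed. This suggests the following choice of $\omega'$.

\begin{lemma}\label{lem-sub}
Assume that $Ric^\perp\ge(m-1)\lambda$ with $\lambda\ge0$, and let $t\ge-(m+1)\lambda$. Suppose that smooth functions $\varphi,\psi$ and a constant $c>0$ satisfy
$$
\omega'=\rho+t\omega+\ddb\varphi>0,\qquad \rho+t\omega+\ddb\psi\ge0,\qquad \omega'^{\,m}=c\,e^{-\psi/2}\omega^m .
$$
Then $Q=\log u-\frac12\varphi$ satisfies $\Delta'Q\ge-\frac m2$.
\end{lemma}

\begin{proof}
The equation gives $2\rho'-\rho=\rho+\ddb\psi\ge-t\omega$. The definition of $\omega'$ gives $\tr'\rho=m-tu-\Delta'\varphi$. So \eqref{eq-CL} implies
\begin{equation}\label{eq-Q}
2u\,\Delta'Q\ge-mu+t\,(u^2-q)+\kappa\,(u^2+q).
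\end{equation}
By \eqref{eq-basic}, the last two terms add up to at least
$$
-(m+1)\lambda(u^2-q)+(m-1)\lambda(u^2+q)=2\lambda(mq-u^2)\ge0. \qedhere
$$
\end{proof}

\section{The case of big classes}

A class is \emph{big} if it contains a K\"ahler current. A nef class is big if and only if its top self-intersection is positive \cite{DP,Bou}.

We use the following uniform estimate. It goes back to \cite{BEGZ,FGS}, and we quote it from \cite[Theorem 1(b)]{GPTW}, where a weaker integrability condition on $f$ suffices.

\begin{theorem}[\cite{GPTW}]\label{thm-Linfty}
Let $\theta$ be a smooth closed real $(1,1)$-form with nef class. For $s\in(0,1]$ put $\theta_s=\theta+s\omega$ and
$$
V_s=\sup\{v: v\text{ is $\theta_s$-plurisubharmonic},\ v\le0\}.
$$
Let $f>0$ be smooth with $\int_Mf\,dV=1$ and $\int_Mf^{3/2}dV\le K$. Let $\varphi$ be the smooth solution, given by \cite{Yau}, of
\begin{equation}\label{eq-MA}
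(\theta_s+\ddb\varphi)^m=[\theta_s]^m\,f\,dV,\qquad \theta_s+\ddb\varphi>0,\qquad\sup_M\varphi=0 .
\end{equation}
Then $0\le V_s-\varphi\le C$, where $C$ depends only on $\omega$, $\theta$ and $K$.
\end{theorem}

\begin{proposition}\label{prop-big}
Assume that $Ric^\perp\ge(m-1)\lambda$ with $\lambda\ge0$, and let $t\ge-(m+1)\lambda$. If $2\pi c_1(M)+t[\omega]$ is nef and big, then it is K\"ahler.
\end{proposition}

\begin{proof}
Let $\theta=\rho+t\omega$ and $\theta_s=\theta+s\omega$ for $s\in(0,1]$. Below, $C$ denotes positive constants independent of $s$.

\smallskip
\emph{Step 1. Choice of the volume form.} Since $[\theta]$ is big, there are a quasi-plurisubharmonic function $v$ and $\delta>0$ with $\theta+\ddb v\ge\delta\omega$. By Skoda's theorem \cite{Sk}, $e^{-\epsilon v}$ is integrable for some $\epsilon\in(0,1)$. Since $[\theta]$ is nef, there is a smooth $v_0$ with $\theta+\ddb v_0\ge-\epsilon\delta\omega$. Let $\psi_*$ be $\epsilon v+(1-\epsilon)v_0$ minus its supremum. Then
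$$
\theta+\ddb\psi_*\ge0,\qquad\sup_M\psi_*=0,\qquad\int_Me^{-\psi_*}dV<\infty .
$$
The class $[\theta_s]$ is K\"ahler, so $\psi_*$ is a decreasing limit of smooth $\theta_s$-plurisubharmonic functions \cite{BK}. Their suprema decrease to $0$. Hence there is a smooth $\psi_s$ with
$$
\theta_s+\ddb\psi_s\ge0,\qquad\psi_*\le\psi_s\le1 .
$$
Put $f=e^{-\psi_s/2}/\int_Me^{-\psi_s/2}dV$. Then $f\le Ce^{-\psi_*/2}$, and so $\int_Mf^2dV\le C$.

Let $\varphi$ solve \eqref{eq-MA} with this $f$, and let $\omega'=\theta_s+\ddb\varphi$. Theorem \ref{thm-Linfty} gives
$$
\varphi\ge V_s-C\ge\psi_*-C .
$$
By Lemma \ref{lem-sub}, applied with $t+s$ in place of $t$, the function $Q=\log u-\frac12\varphi$ satisfies $\Delta'Q\ge-\frac m2$.

\smallskip
\emph{Step 2. An integral bound for $Q$.} Since $[\theta_s]^m\ge[\theta]^m>0$, we have by \eqref{eq-basic}
$$
\int_Muf\,dV=\frac{m\,[\omega]\cdot[\theta_s]^{m-1}}{[\theta_s]^m}\le C .
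$$
Also $\int_Me^{-\varphi/2}f\,dV\le C\int_Me^{-\psi_*}dV\le C$. As $e^{Q/2}=u^{1/2}e^{-\varphi/4}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-int}
\int_Me^{Q/2}f\,dV\le C .
\end{equation}

\emph{Step 3. A pointwise bound for $Q$.} We use an auxiliary Monge--Amp\`ere equation. This device is due to Chen--Cheng \cite{CC}, and Guo--Phong--Sturm \cite{GPS} used it to prove mean value inequalities of the kind needed here. Put
$$
h=1+e^{Q/6},\qquad b=\int_Mhf\,dV,\qquad\tilde f=\frac{hf}{b}.
$$
By \eqref{eq-int}, $\int_Mh^3f\,dV\le C$. Hence $1\le b\le C$ and
$$
\int_M\tilde f^{3/2}dV\le\Big(\int_Mh^3f\,dV\Big)^{1/2}\Big(\int_Mf^2dV\Big)^{1/2}\le C .
$$
Let $\tilde\varphi$ solve \eqref{eq-MA} with $\tilde f$ in place of $f$. Both $\varphi$ and $\tilde\varphi$ are within $C$ of $V_s$, so $|\tilde\varphi-\varphi|\le C$.

The form $\tilde\omega=\theta_s+\ddb\tilde\varphi$ satisfies $\tilde\omega^m=(h/b)\,\omega'^{\,m}$. The arithmetic-geometric mean inequality therefore gives
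$$
\Delta'(Q+\tilde\varphi-\varphi)=\Delta'Q+\tr'\tilde\omega-m\ge m\Big(\frac hb\Big)^{1/m}-\frac{3m}2 .
$$
At a maximum point of $Q+\tilde\varphi-\varphi$ we get $h\le(3/2)^mb$, and so $Q\le C$ at that point. Since $|\tilde\varphi-\varphi|\le C$, it follows that $Q\le C$ on all of $M$.

Finally $\varphi\le0$, so $u=e^{Q+\varphi/2}\le C$ and $\omega'\ge C^{-1}\omega$. For $s<C^{-1}$ the form $\omega'-s\omega$ is a K\"ahler form in the class $[\theta]$.
\end{proof}

\section{A Hessian equation and an intersection inequality}

If $Ric^\perp$ is positive only on a small open set, we need a metric $\omega'$ for which the measure $u\,\omega'^{\,m}$ gives definite mass to that set. By \eqref{eq-basic}, this measure is a constant multiple of $\omega^m$ exactly when
\begin{equation}\label{eq-Hess}
\omega'^{\,m-1}\wedge\omega=c\,\omega^m
\end{equation}
for a constant $c>0$. For this equation Lemma \ref{lem-CL} takes a divergence form.

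\begin{lemma}\label{lem-div}
If a K\"ahler form $\omega'$ satisfies \eqref{eq-Hess}, then
\begin{equation}\label{eq-div}
m(m-1)\,\big(\rho+2\ddb\log u\big)\wedge\omega\wedge\omega'^{\,m-2}\ge\kappa\,(u^2+q)\,\omega'^{\,m}.
\end{equation}
\end{lemma}

\begin{proof}
We have $u\,\omega'^{\,m}=mc\,\omega^m$, and so $\rho'=\rho+\ddb\log u$. Thus the form $\sigma=\rho+2\ddb\log u$ equals $2\rho'-\rho$, and \eqref{eq-CL} says that
$$
u\tr'\sigma-\langle\sigma,\omega\rangle'\ge\kappa\,(u^2+q).
$$
The left side multiplied by $\omega'^{\,m}$ equals $m(m-1)\,\sigma\wedge\omega\wedge\omega'^{\,m-2}$.
\end{proof}

A real $(1,1)$-form is \emph{$(m-1)$-positive} if the elementary symmetric functions $\sigma_1,\dots,\sigma_{m-1}$ of its eigenvalues with respect to $\omega$ are positive. Such forms make up an open convex cone containing the positive forms. We need the following existence theorem of Sz\'ekelyhidi \cite{Sz}, which builds on work of Hou--Ma--Wu \cite{HMW} and Dinew--Ko\l odziej \cite{DK}: \emph{every class containing a closed $(m-1)$-positive form contains a smooth $(m-1)$-positive solution of \eqref{eq-Hess}.} In general this solution need not be positive, even in a K\"ahler class.

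\begin{proposition}\label{prop-Hess}
If $Ric^\perp\ge0$, then every K\"ahler class $\alpha$ contains a K\"ahler form satisfying \eqref{eq-Hess}.
\end{proposition}

For $m=2$ the solution is the harmonic representative of $\alpha$. In that case the proposition is closely related to results of Wu--Yau--Zheng \cite{WYZ} and Chau--Tam \cite{CT}.

\begin{proof}
For a closed $(m-1)$-positive form $\eta$, the operator
$$
P_\eta w=\frac{\ddb w\wedge\omega\wedge\eta^{m-2}}{\omega^m}
$$
is elliptic and self-adjoint with respect to $dV$. Its kernel consists of the constants, and its range consists of the functions of mean zero.

For $r\in[0,1]$ let $\eta_r$ be an $(m-1)$-positive solution of \eqref{eq-Hess} in the K\"ahler class $\alpha_r=(1-r)[\omega]+r\alpha$. The constant is $c_r=[\omega]\cdot\alpha_r^{m-1}/[\omega]^m$. The solution is unique. Indeed, if $\eta$ and $\eta+\ddb w$ are both solutions, then $\int_0^1P_{\eta+a\ddb w}\,w\,da=0$, and $w$ is constant by the maximum principle. In particular $\eta_0=\omega$. The linearization of the equation at $\eta_r$ is $(m-1)P_{\eta_r}$. So the implicit function theorem and uniqueness show that the form $\eta_r$ depends continuously on $r$ in $C^0$. Thus $I=\{r:\eta_r>0\}$ is open and contains $0$. It remains to show that $I$ is closed.

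Let $r_j\in I$ converge to $r$. Write $P_j=P_{\eta_{r_j}}$ and
$$
u_j=\tr_{\eta_{r_j}}\omega=\frac{m\,c_{r_j}\,\omega^m}{\eta_{r_j}^m}.
$$
Since $\int_M\eta_r^m=\alpha_r^m>0$, there is a nonempty open set $U$ on which $\eta_r^m/\omega^m$ has a positive lower bound. Hence $u_j$ is uniformly bounded on $U$ for large $j$. The forms $\eta_{r_j}$ are uniformly bounded and $\kappa\ge0$, so \eqref{eq-div} gives a constant $A$ with
$$
P_j\log u_j\ge-A\quad\text{on }M\text{ for all }j.
$$
Choose a smooth function $k$ of mean zero with $k\ge A+2$ on $M\setminus U$, and solve $P_{\eta_r}w=k$. For large $j$ we have $P_j(\log u_j+w)\ge1$ on $M\setminus U$. Therefore $\log u_j+w$ attains its maximum in $U$. It follows that $u_j\le C$ on $M$, with $C$ independent of $j$. Thus $\eta_{r_j}\ge C^{-1}\omega$, and $r\in I$.
\end{proof}

When $Ric^\perp\ge0$ we set
$$
\bar\kappa=\Big(\int_M\sqrt\kappa\,dV\Big)^2 .
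$$
Then $\bar\kappa\ge\min_M\kappa$, and $\bar\kappa>0$ if and only if $Ric^\perp$ is quasi-positive.

\begin{proposition}\label{prop-ineq}
If $Ric^\perp\ge0$, then every K\"ahler class $\alpha$ satisfies
\begin{equation}\label{eq-ineq}
2\pi c_1(M)\cdot[\omega]\cdot\alpha^{m-2}\ \ge\ \frac{m+1}{m-1}\,\bar\kappa\,\frac{\big([\omega]\cdot\alpha^{m-1}\big)^2}{\alpha^m}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\omega'\in\alpha$ as in Proposition \ref{prop-Hess} and integrate \eqref{eq-div}. Using Stokes' theorem, $q\ge u^2/m$ and the Cauchy--Schwarz inequality, we obtain
\begin{align*}
m(m-1)\,2\pi c_1(M)\cdot[\omega]\cdot\alpha^{m-2}&\ge\frac{m+1}m\int_M\kappa u^2\,\omega'^{\,m}\\
&\ge\frac{m+1}{m\,\alpha^m}\Big(\int_M\sqrt\kappa\,u\,\omega'^{\,m}\Big)^2 .
\end{align*}
By \eqref{eq-Hess}, $u\,\omega'^{\,m}=m\,([\omega]\cdot\alpha^{m-1})\,dV$. This gives \eqref{eq-ineq}.
\end{proof}

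\section{Proof of the positivity theorems}

Let $\tau$, $L$ and $\nu$ be as in the introduction. Theorems \ref{thm-fano}, \ref{thm-sharp} and \ref{thm-nonneg} all follow from the next statement.

\begin{proposition}\label{prop-key}
Assume that $Ric^\perp\ge(m-1)\lambda$ with $\lambda\ge0$, and that $\tau\ge-(m+1)\lambda$. Then $\nu\le m-1$ and
\begin{equation}\label{eq-key}
\frac{m+1}{m-1}\,\bar\kappa\le-\tau\,\gamma_\nu,\qquad\text{where}\quad\gamma_\nu=\frac{m(m-1-\nu)}{(m-1)(m-\nu)} .
\end{equation}
\end{proposition}

Note that $0\le\gamma_\nu\le1$. Moreover $\gamma_\nu=1$ only for $\nu=0$, and $\gamma_\nu=0$ only for $\nu=m-1$.

\begin{proof}
The class $L$ is nef and not K\"ahler. By Proposition \ref{prop-big} it is not big, so $\nu\le m-1$.

For $s>0$ let $\alpha=L+s[\omega]$ and $d_j=[\omega]^j\cdot\alpha^{m-j}$. The class $\alpha$ is K\"ahler, and $2\pi c_1(M)=\alpha-(\tau+s)[\omega]$. So \eqref{eq-ineq} can be written as
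\begin{equation}\label{eq-d}
\frac{d_0}{d_1}-(\tau+s)\frac{d_0d_2}{d_1^2}\ge\frac{m+1}{m-1}\,\bar\kappa .
\end{equation}
Put $a=L^\nu\cdot[\omega]^{m-\nu}>0$. For $j\le m-\nu$ the binomial expansion gives
$$
d_j=\binom{m-j}{\nu}\,a\,s^{m-j-\nu}\,(1+O(s))\qquad\text{as }s\to0.
$$
Hence $d_0/d_1\to0$. If $\nu\le m-2$, the same expansion gives $d_0d_2/d_1^2\to\gamma_\nu$. If $\nu=m-1$, then $d_0\to0$, $d_1\to a$ and $d_2$ is bounded, so again $d_0d_2/d_1^2\to0=\gamma_\nu$. Now let $s\to0$ in \eqref{eq-d}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fano}]
If $M$ is not Fano, then $\tau\ge0$. Proposition \ref{prop-key} with $\lambda=0$ gives $\bar\kappa\le0$. This contradicts quasi-positivity.
\end{proof}

\begin{remark}
When $Ric^\perp>0$ everywhere, Section 4 can be bypassed. Suppose that $\tau\ge0$, and let $t=\tau+s$ with $s>0$. Choose a smooth $\psi$ with $\rho+t\omega+\ddb\psi>0$, and use Yau's theorem to solve the equation of Lemma \ref{lem-sub}. Then \eqref{eq-Q} gives $2\Delta'Q\ge-m+\kappa u$. Integrating against $\omega'^{\,m}$ yields $d_0/d_1\ge\min_M\kappa>0$ for all $s>0$. So $L$ is big, which contradicts Proposition \ref{prop-big}.
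\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Suppose that the class in the theorem is not K\"ahler, that is, $\tau\ge-(m+1)\lambda$. Since $\bar\kappa\ge(m-1)\lambda$, \eqref{eq-key} gives
$$
(m+1)\lambda\le-\tau\gamma_\nu\le(m+1)\lambda\gamma_\nu .
$$
Hence $\gamma_\nu=1$, $\nu=0$ and $\tau=-(m+1)\lambda$. The nef class $L$ contains a closed positive current, whose mass is $L\cdot[\omega]^{m-1}=0$. So $L=0$, and
$$
\rho=(m+1)\lambda\omega+\ddb w
$$
for a smooth function $w$. In particular $S=\tr_\omega\rho$ has mean value $m(m+1)\lambda$.

At each point the averages of $Ric$ and $H$ over the unit sphere are $\frac Sm$ and $\frac{2S}{m(m+1)}$. So the average of $Ric^\perp$ is $\frac{m-1}{m(m+1)}S$, as in \cite[Section 2]{NZ}. The mean value of $Ric^\perp$ over the whole unit sphere bundle is therefore $(m-1)\lambda$, which is also its lower bound. It follows that $Ric^\perp\equiv(m-1)\lambda$ and $S\equiv m(m+1)\lambda$. Then $w$ is harmonic, hence constant, and $Ric\equiv(m+1)\lambda$. Consequently $H\equiv2\lambda$. A compact K\"ahler manifold of constant positive holomorphic sectional curvature is $\mathbb P^m$ with a Fubini--Study metric.
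\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nonneg}]
If $M$ is not Fano, then $\tau\ge0$. Proposition \ref{prop-key} with $\lambda=0$ gives $\nu\le m-1$ and $\tau\gamma_\nu\le0$. So $\tau=0$ or $\nu=m-1$. If $K_M^{-1}$ were big, then $L=2\pi c_1(M)+\tau[\omega]$ would be big too, contrary to $\nu\le m-1$.
\end{proof}

\section{Examples}

For a product metric and a vector $Z=X+Y$, with $X$ and $Y$ tangent to the two factors,
\begin{equation}\label{eq-prod}
\begin{split}
|Z|^2Ric^\perp(Z,\overline Z)={}&|X|^2Ric_1^\perp(X,\overline X)+|Y|^2Ric_2^\perp(Y,\overline Y)\\
&+|Y|^2Ric_1(X,\overline X)+|X|^2Ric_2(Y,\overline Y).
\end{split}
\end{equation}
Here $Ric_i^\perp$ is zero if the factor is a curve.

\medskip
$\bullet$ \emph{Examples with $Ric^\perp\ge0$ which are not Fano.}

These are well known (cf.\ \cite{Wa}). The product of a flat torus of dimension $m-k$ with $\mathbb P^k$, where $0\le k\le m-1$, has $Ric^\perp\ge0$, $\tau=0$ and $\nu=k$. Next take a compact curve with $Ric=-1$, and $\mathbb P^{m-1}$ with a Fubini--Study metric satisfying $Ric\ge1$. By \eqref{eq-prod} their product has $Ric^\perp\ge0$, and it has $\tau=1$ and $\nu=m-1$. So every case of Theorem \ref{thm-nonneg} occurs.

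\medskip
$\bullet$ \emph{Examples with $Ric^\perp<0$ and $K_M$ not nef.}

We prove Theorem \ref{thm-neg} by blowing up a ball quotient. Consider a $\mathsf U(2)$-invariant metric $\ddb P(r)$, $r=|z|^2$, on the punctured unit ball of $\mathbb C^2$. Put $x=rP'(r)$ and $y=r\,dx/dr$. The form is positive when $x>0$ and $y>0$, and we then regard $y$ as a function of $x$.

Use a unitary frame $E_1,E_2$ with $E_1$ radial. In these variables the formulas of Wu--Zheng \cite{WZ} (see also \cite[Section 5]{NZ}) give the nonzero curvature components, up to symmetries, as
$$
A=R_{1\bar11\bar1}=-y'',\qquad B=R_{1\bar12\bar2}=\frac{y-xy'}{x^2},\qquad C=R_{2\bar22\bar2}=\frac{2(x-y)}{x^2}.
$$
Let $Z=\xi_1E_1+\xi_2E_2$ be a unit vector, and put $a=|\xi_1|^2$, $b=|\xi_2|^2$. Then
\begin{equation}\label{eq-U2}
Ric^\perp(Z,\overline Z)=B(a-b)^2+(A+C)ab\le\max\Big\{B,\frac{A+C}4\Big\},
\end{equation}
because $(a-b)^2+4ab=1$.

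Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $T>2$ define
$$
y(x)=x^2+x+(2-4x)\,\chi(x/T),\qquad x>2 .
$$
For $2<x\le T$ we have $y=(x-1)(x-2)>0$, and
$$
B=\frac{2-x^2}{x^2}\le-\frac12,\qquad A+C=-\frac{4(x-1)^2}{x^2}\le-1 .
$$
For $x\ge T$ we have $y=x^2+O(x)$, $xy'=2x^2+O(x)$ and $x^2y''=2x^2+O(x)$, with constants independent of $T$. In this range, therefore, $B=-1+O(1/T)$ and $A+C=-4+O(1/T)$. Fix $T$ so large that $y>0$, $B\le-\frac12$ and $A+C\le-1$ for all $x>2$.

The relation $\log r=-\int_x^\infty d\xi/y(\xi)$ identifies $x\in(2,\infty)$ with $r\in(0,1)$, and $P'=x/r$ then determines $P$ up to a constant. By \eqref{eq-U2}, the resulting metric has $Ric^\perp\le-\frac14$.

For $x\ge2T$ we find $x=r/(1-r)$, so $P=-\log(1-r)$ up to a constant. This is the complex hyperbolic metric. For $x\le T$ we find $(x-2)/(x-1)=cr$ for a constant $c>0$, so up to a constant
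$$
P=2\log r-\log(1-cr).
$$
Near the origin the metric is thus the restriction of a product K\"ahler metric to the graph of $z\mapsto[z]\in\mathbb P^1$. Hence it extends to a smooth K\"ahler metric on the blow-up of the ball at the origin. By continuity the extension also has $Ric^\perp\le-\frac14$.

We have changed the hyperbolic metric only inside a closed geodesic ball $D$ about the origin. Torsion-free cocompact lattices in $\mathsf{PU}(2,1)$ exist \cite{Bo} and are residually finite. Passing to a subgroup of finite index, we get a compact ball quotient in which $D$ embeds. Insert the new metric there. This gives a K\"ahler metric with $Ric^\perp<0$ on the blow-up $N$ of the quotient at one point. The exceptional curve $E$ has $K_N\cdot E=-1$, so $K_N$ is not nef.

For $m\ge4$, take the product of $N$ with a compact ball quotient of dimension $m-2\ge2$, which has $Ric^\perp<0$. Scale the second factor so that its Ricci curvature is at most $-\max Ric_N$. By \eqref{eq-prod} the product has $Ric^\perp<0$. Its canonical bundle is negative on $E\times\{\mathrm{pt}\}$. This proves Theorem \ref{thm-neg}.

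\end{document}
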